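\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RH}{\mathbf{RH}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\diag}{diag}

\begin{document}

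\title[Stable parabolic connections and the Riemann-Hilbert correspondence]
{Stable parabolic connections and the Riemann-Hilbert correspondence:
a short proof of the theorem of Inaba, Iwasaki and Saito}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic connections, character varieties,
Riemann-Hilbert correspondence, Painlev\'e and Garnier equations}
\subjclass[2020]{34M55, 14D20, 32G34}

\begin{abstract}
Inaba, Iwasaki and Saito showed that monodromy defines a proper, surjective,
bimeromorphic map from the moduli space of stable parabolic connections of
rank two on the $n$-pointed projective line to the relative
$SL_2(\C)$-character variety, whatever the local exponents. We give a short
proof, which also constructs the moduli space as a complex manifold. The
method of Frobenius replaces a connection by $n$ matrices, each with an
eigenline. Minimizing one explicit function on $SL_2(\C)$ then gives
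properness, and one dimension count gives surjectivity, bimeromorphy and the
irreducibility of both spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The aim}

The geometric theory of the Painlev\'e $VI$ and Garnier equations in
\cite{IIS} rests on one theorem: the Riemann-Hilbert map is a proper,
surjective, bimeromorphic morphism. The Painlev\'e property is deduced from
it. The difficulty lies in the resonant and reducible exponents, for which the
map contracts compact subvarieties.

The aim of this note is to prove that theorem, for all exponents at once, by
elementary arguments with $2\times2$ matrices.

\subsection{The framework}\label{ss:framework}

Let $n\geq4$, let $t_1,\dots,t_n\in\BP^1$ be distinct, and put
$D=t_1+\dots+t_n$. Fix a line bundle $L$ with a logarithmic connection whose
residues $\mu_i$ at the $t_i$ are integers. Fix also exponents
$\blambda\in\C^n$ and a weight $\balpha$ with
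$0\leq\alpha_1<\dots<\alpha_{2n}<1$. We write
\[
\lambda_i^+=\lambda_i,\quad \lambda_i^-=\mu_i-\lambda_i,\quad
\alpha_i^+=\alpha_{2i},\quad \alpha_i^-=\alpha_{2i-1},\quad
a_i=2\cos2\pi\lambda_i .
\]

A \emph{parabolic connection} is a bundle $E$ of rank two on $\BP^1$ with a
connection $\nabla:E\to E\otimes\Omega^1(D)$ and lines $l_i\subset E_{t_i}$,
such that the residue at $t_i$ acts by $\lambda_i^+$ on $l_i$ and by
$\lambda_i^-$ on $E_{t_i}/l_i$. The definition in \cite{IIS} also lists a
horizontal isomorphism $\det E\simeq L$, up to a scalar. This adds nothing:
the connection on $\det E\otimes L^{-1}$ has no poles, so it is trivial (in a
family, locally on the base). By GAGA we may work with holomorphic bundles.

Let $F\subset E$ be a $\nabla$-invariant line subbundle. Its \emph{sign}
$\sigma_i$ at $t_i$ is $+$ if $F_{t_i}=l_i$ and $-$ otherwise, so that its
residue there is $\lambda_i^{\sigma_i}$. Put
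\[
\pardeg F=\deg F+\sum_i\alpha_i^{\sigma_i},\qquad
\pardeg E=\deg E+\sum_i(\alpha_i^++\alpha_i^-).
\]
The connection is \emph{stable} (resp.\ \emph{semistable}) if
$2\pardeg F-\pardeg E<0$ (resp.\ $\leq0$) for all such $F$. As in \cite{IIS},
$\balpha$ is \emph{generic} if every semistable parabolic connection is
stable. This holds for all $(\bt,\blambda)$ when no sum
$\sum_i\pm(\alpha_i^+-\alpha_i^-)$ is an integer.

By the moduli space $\cM=M_n^{\balpha}(\bt,\blambda,L)$ we mean a complex space
that represents the sheaf associated with
\[
S\longmapsto\{\text{families of stable parabolic connections over }S\}/\simeq .
\]
Here $S$ runs over all complex spaces, reduced or not. We shall prove that
$\cM$ exists and that it is the analytic space of the moduli scheme of
\cite{IIS} (Remark \ref{rem:algebraic}).

Choose a base point $*$ and standard generators $\gamma_i$ of
$\pi_1(\BP^1\setminus D,*)$ with $\gamma_1\cdots\gamma_n=1$. Put $G=SL_2(\C)$
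and
\[
Q_i=\{M\in G\mid \Tr M=a_i\},\qquad
U=\{(M_i)\in Q_1\times\dots\times Q_n\mid M_1\cdots M_n=I\}.
\]
The moduli space of representations is
$\cR=\cR_{\ba}=\operatorname{Spec}\C[U]^G$. Monodromy defines the
\emph{Riemann-Hilbert correspondence} $\RH:\cM\to\cR$. On any of our spaces, a
superscript $\sharp$ marks the locus where the representation is irreducible
and no $M_i$ is scalar.

\subsection{Main result}

The following statement contains \cite[Theorems 1.4 and 7.1]{IIS}. The
$2$-forms in (4) are recalled in \S\ref{ss:symplectic}.

\begin{Theorem}\label{thm:main}
$($Cf.\ Propositions \ref{prop:moduli}, \ref{prop:irreducible} and
\ref{prop:proper}.$)$ Let $n\geq4$ and let $\balpha$ be generic. For every
$(\bt,\blambda)$ the following hold.
\begin{enumerate}
\item $\cM$ exists and is a connected complex manifold of dimension $2n-6$.
The scheme $\cR$ is reduced and irreducible.
\item $\RH:\cM\to\cR$ is proper, surjective and bimeromorphic.
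\item $\RH:\cM^\sharp\to\cR^\sharp$ is biholomorphic, and
$\cR\setminus\cR^\sharp$ has codimension at least $2$. If no $2\lambda_i$ and
no sum $\sum_i\pm\lambda_i$ is an integer, then $\cR^\sharp=\cR$.
\item The canonical $2$-forms satisfy $\Omega=\RH^*\Omega_1$ on $\cM^\sharp$.
\end{enumerate}
\end{Theorem}

Properness also holds when $(\bt,\blambda)$ varies
(Proposition \ref{prop:family}). The projective compactification of $\cM$, and
the closedness and nondegeneracy of the two forms, are separate results of
\cite{IIS}. We neither use nor reprove them.

Besides GAGA and the dimension theory of varieties, the proof of (1)--(3)
quotes only these classical facts.
\begin{enumerate}
\item[(A)] Relative connections of rank two on $(\BP^1\setminus D)\times S$,
framed along $\{*\}\times S$, correspond by monodromy to homomorphisms
$\pi_1\to GL_2(\cO(S))$; likewise on a punctured disc. This is Cauchy's
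theorem with parameters \cite[I.2.23]{De}.
\item[(B)] The map $U\to\cR$ is onto, and it identifies two representations
exactly when their semisimplifications are isomorphic \cite{LM}. Like every
affine quotient by a reductive group, it sends closed invariant sets to closed
sets. Passing to invariants preserves reducedness and normality.
\item[(C)] The quotient of a complex manifold by a free and proper holomorphic
action of a complex Lie group is a complex manifold, and the quotient map is a
principal bundle \cite{Ho}.
\item[(D)] A holomorphic homeomorphism from a reduced complex space onto a
normal one is biholomorphic \cite{GR}.
\end{enumerate}

\subsection{Related works}

The proof in \cite{IIS} begins by constructing a projective moduli space of
parabolic $\phi$-connections by geometric invariant theory. Surjectivity comes
from elementary transformations and a semistable reduction theorem of Langton
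type. Properness comes from a study of the fibers inside the compactification
and a lemma of Fujiki. The irreducibility of $\cR$ and that of $\cM$ need two
further arguments. Inaba \cite{In} extended this plan to higher rank and genus.

The closest earlier work is that of Yamakawa \cite{Ya}. Using Simpson's
filtered local systems \cite{Si}, he identified moduli spaces of parabolic
connections on $\BP^1$, under conditions on the weights, with multiplicative
quiver varieties. These are projective over their affine quotients, and Inaba
and Saito \cite[\S2]{IS} observed that this reproves properness. That route
relies on quotients by geometric invariant theory on both sides. To reach
surjectivity and bimeromorphy one must still show that the $\sharp$-loci are
dense. Shu \cite{Sh} has recently proved a general irreducibility theorem for
moduli of filtered local systems, by nonabelian Hodge theory and point
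counting.

We share the first step with \cite{Ya}. Proposition \ref{prop:framed} is the
rank two case of the correspondence of Levelt and Simpson \cite{Le,Si} (see
also \cite{Bo}), and we only supply a direct proof. The simplification lies in
the two steps that follow.
\begin{itemize}
\item The function \eqref{eq:f}, a variant of the norm function of Kempf and
Ness \cite{KN}, gives the existence and smoothness of $\cM$ and the properness
of $\RH$. Only its definition and one estimate are needed. No quiver,
linearization, numerical criterion, semistable reduction or compactification
appears.
\item All irreducibility and density statements follow from one dimension
count. It uses a fibration by conics, an idea taken from \cite[\S8]{IIS}. We
apply it to the space of matrices \emph{with} eigenlines, where it treats
$\cM$ and $\cR$ together and makes a classification of reducible connections
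unnecessary.
\end{itemize}

\section{Parabolic connections and their monodromy data}\label{sec:data}

\subsection{Ordering the exponents}

Put $\beta_i^\pm=\alpha_i^\pm-\operatorname{Re}\lambda_i^\pm$. The degree of a
line bundle with a logarithmic connection is minus the sum of its residues, so
\begin{equation}\label{eq:pardeg}
2\pardeg F-\pardeg E=\sum_i(\beta_i^{\sigma_i}-\beta_i^{-\sigma_i}).
\end{equation}
Choose signs $\epsilon_i$ such that
$w_i:=\beta_i^{\epsilon_i}-\beta_i^{-\epsilon_i}\geq0$, and set
\[
p_i=\lambda_i^{\epsilon_i},\qquad q_i=\lambda_i^{-\epsilon_i},\qquad
\xi_i=e^{-2\pi\ii\,p_i}=e^{2\pi\ii\,q_i}.
\]
Since $0<\alpha_i^+-\alpha_i^-<1$, we have $\operatorname{Re}(q_i-p_i)>-1$,
and $p_i=q_i$ forces $\epsilon_i=+$. Hence we can fix integers $k_i\geq0$ with
\begin{equation}\label{eq:order}
q_i-p_i\notin\Z\setminus\{k_i\},\qquad\text{and}\qquad
p_i\neq q_i\ \text{ if }\epsilon_i=- .
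\end{equation}

\subsection{The local correspondence}

Fix $i$ and drop it from the notation. Let $\Delta$ be a small disc with
coordinate $z$ centered at $t_i$. Let $E^\circ$ be a bundle of rank two with a
relative connection on $(\Delta\setminus0)\times S$. Its multivalued
horizontal sections form a bundle $V$ of rank two on $S$, with monodromy $M$.

\begin{Lemma}\label{lem:local}
\begin{enumerate}
\item The extensions of $E^\circ$ to a family $(E,\nabla,l)$ of parabolic
connections on $\Delta\times S$ correspond bijectively to the line subbundles
$K\subset V$ such that $M$ acts by $\xi$ on $K$ and by $\xi^{-1}$ on $V/K$.
The bijection commutes with isomorphisms and with base change.
\item Let $S$ be a point. Every $M$-invariant line $W\subset V$ extends to an
invariant line subbundle of $E$. Its sign is $\epsilon$ if $W=K$, and
$-\epsilon$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
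(1) We work locally on $S$ and near $z=0$. Write $\theta=\nabla_{z\partial_z}$.
Let $\kappa$ be the divided difference of $y\mapsto e^{-2\pi\ii\,y}$ at $p+k$
and $q$, or the derivative if these points coincide. By \eqref{eq:order},
$\kappa\neq0$. For any $c\in\cO_S$,
\begin{equation}\label{eq:exp}
B=\begin{pmatrix}p+k&c\\0&q\end{pmatrix}
\quad\text{satisfies}\quad
e^{-2\pi\ii\,B}=\begin{pmatrix}\xi&\kappa c\\0&\xi^{-1}\end{pmatrix}
=\xi+\kappa(B-p-k).
\end{equation}

Suppose $K$ is given. Take a basis $(v_1,v_2)$ of $V$ with $v_1\in K$. Then
$M=e^{-2\pi\ii\,B}$ for a unique $B$ as in \eqref{eq:exp}. As an endomorphism
of $V$, $B=p+k+\kappa^{-1}(M-\xi)$ does not depend on the basis. The formula
\begin{equation}\label{eq:frame}
(z^ke_1,\,e_2)=(v_1,v_2)\,z^B
\end{equation}
defines a single-valued frame $(e_1,e_2)$ of $E^\circ$, and
\begin{equation}\label{eq:normal}
\theta e_1=p\,e_1,\qquad \theta e_2=q\,e_2+c\,z^ke_1 .
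\end{equation}
Let $E=\cO e_1\oplus\cO e_2$. This is $z^B(V\otimes\cO+z^{-k}K\otimes\cO)$, so
it too is independent of the basis. If $\epsilon=+$, let $l$ be spanned by
$e_1|_{z=0}$. If $\epsilon=-$, then $p\neq q$, and we let $l$ be the
$q$-eigenline of the residue. This defines the extension attached to $K$.

Conversely, suppose an extension is given. Let $l'=l$ if $\epsilon=+$, and let
$l'$ be the $p$-eigenline of the residue if $\epsilon=-$. In a frame whose
first vector spans $l'$ at $z=0$ we have $\theta=z\partial_z+\sum_jA_jz^j$,
where $A_0$ is upper triangular with diagonal $(p,q)$. For
$e_1=\sum_m y_mz^m$ with $y_0$ a generator of $l'$, the equation
$\theta e_1=pe_1$ reads
\[
(A_0-p+m)\,y_m=-\sum_{j=1}^mA_j\,y_{m-j}\qquad(m\geq1).
\]
The matrix on the left has determinant $m(m+q-p)\neq0$, so $y_0$ determines
$e_1$. The inverses of these matrices are bounded, so the $y_m$ grow at most
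geometrically, locally uniformly on $S$, and the series converges. (If $S$ is
singular or nonreduced, embed it in a polydisc and lift $\sum A_jz^j$, keeping
the form of $A_0$.)

In the same way $E/\cO e_1$ has a generator on which $\theta$ acts by $q$. So
there is a frame $(e_1,e_2)$ with $\theta e_2=qe_2+(\sum b_mz^m)e_1$. Adding
$(\sum u_mz^m)e_1$ to $e_2$ replaces $b_m$ by $b_m+(m+p-q)u_m$. By
\eqref{eq:order} a convergent series removes every $b_m$ with $m\neq k$, and
we reach \eqref{eq:normal}.

Now \eqref{eq:frame} defines a basis $(v_1,v_2)$ of $V$ with monodromy
\eqref{eq:exp}. Let $K$ be spanned by $v_1=z^{-p}e_1$. It depends only on the
extension, because $e_1$ is unique up to a unit of $\cO_S$. Both constructions
are expressed by \eqref{eq:frame}, so they are mutually inverse. Being
independent of choices, they commute with isomorphisms and base change.

(2) If $W=K$, the subbundle is $\cO e_1$. Otherwise choose $v_2\in W$. Then
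$c=0$ and the subbundle is $\cO e_2$. The signs can be read off from the
definition of $l$.
\end{proof}

\subsection{The global correspondence}

Let
\[
Y_i=\{(M,K)\in G\times\BP(\C^2)\mid M|_K=\xi_i\}.
\]
This is a bundle of affine lines over $\BP(\C^2)$, hence a smooth irreducible
surface. It maps onto the irreducible affine quadric $Q_i$. Over the nonscalar
matrices, where $Q_i$ is smooth, this map is an isomorphism, with inverse
$K=\operatorname{Im}(M-\xi_i^{-1})$. There is at most one scalar matrix in
$Q_i$, and the fiber over it is a projective line.

\begin{Definition}
Let $X\subset Y_1\times\dots\times Y_n$ be the subscheme $M_1\cdots M_n=I$,
with $G$ acting by conjugation. For $x=(M_i,K_i)_i\in X$ and a line
$W\subset\C^2$, put
\begin{equation}\label{eq:w}
w_x(W)=\sum_{K_i=W}w_i-\sum_{K_i\neq W}w_i .
\end{equation}
We call $x$ \emph{stable} (resp.\ \emph{semistable}) if $w_x(W)<0$
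(resp.\ $\leq0$) for every $W$ invariant under all the $M_i$. The set of
stable points is denoted by $X^s$.
\end{Definition}

\begin{Proposition}\label{prop:framed}
Holomorphic maps $S\to X$ correspond naturally to isomorphism classes of
families of parabolic connections over $S$ framed along $\{*\}\times S$. A
change of framing acts by conjugation. A point of $X$ is stable, or
semistable, if and only if its connection is.
\end{Proposition}

\begin{proof}
The first two assertions follow from (A) and Lemma \ref{lem:local}(1). By
Lemma \ref{lem:local}(2), the invariant lines $W$ correspond to the invariant
line subbundles $F$, and \eqref{eq:pardeg} becomes
$2\pardeg F-\pardeg E=w_x(W)$.
\end{proof}

\section{Construction of the moduli space $\cM$}\label{sec:moduli}

Give $\C^2$ its Hermitian norm and matrices the operator norm. For
$x=(M_i,K_i)_i\in X$ put $\|x\|=\max_i\|M_i\|$, and take unit vectors
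$v_i\in K_i$. Define continuous functions of $(x,g)\in X\times G$ by
\begin{equation}\label{eq:f}
h_x(g)=\sum_iw_i\log|gv_i|,\qquad
\boxed{\,f_x(g)=\|gx\|+h_x(g).\,}
\end{equation}
From the definition and the equality $\|g^{-1}\|=\|g\|$ we get
\begin{equation}\label{eq:cocycle}
h_x(g'g)=h_{gx}(g')+h_x(g),\qquad
|h_x(g)|\leq\Big(\sum_iw_i\Big)\log\|g\| .
\end{equation}
For $s\geq1$ let $d_s=\diag(s^{-1},s)$, and let $W_0$ be the first coordinate
axis. Conjugation by $d_s$ multiplies the lower left entry of a matrix by
$s^2$ and the upper right entry by $s^{-2}$.

\begin{Lemma}\label{lem:growth}
Let $x_\nu\to x$ in $X$ with $x$ stable, and let $\|g_\nu\|\to\infty$. Then
$f_{x_\nu}(g_\nu)\to+\infty$.
\end{Lemma}

\begin{proof}
We may pass to subsequences. Write $g_\nu=u'_\nu d_{s_\nu}u_\nu$ with
$u_\nu,u'_\nu\in SU(2)$ and $u_\nu$ convergent. Then
$f_{x_\nu}(g_\nu)=f_{u_\nu x_\nu}(d_{s_\nu})$, so we may assume
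$g_\nu=d_{s_\nu}$ with $s_\nu\to\infty$. Below, $\nu$ is large and $c>0$ is a
constant.

Suppose $W_0$ is not invariant for $x$. Then some matrix of $x$ has a nonzero
lower left entry. Hence $\|g_\nu x_\nu\|\geq cs_\nu^2$, while
$h_{x_\nu}(g_\nu)=O(\log s_\nu)$.

Suppose $W_0$ is invariant for $x$. The unit vectors $v_{i,\nu}$ of $x_\nu$
satisfy $|g_\nu v_{i,\nu}|\geq s_\nu^{-1}$ for all $i$, and
$|g_\nu v_{i,\nu}|\geq cs_\nu$ when the line $K_i$ of $x$ differs from $W_0$.
As $w_i\geq0$,
\[
f_{x_\nu}(g_\nu)\geq-w_x(W_0)\log s_\nu-O(1),
\]
and $w_x(W_0)<0$ by stability.
\end{proof}

\begin{Proposition}\label{prop:moduli}
The set $X^s$ is Zariski open in $X$, and it is smooth of dimension $2n-3$ at
each point. The group $PGL_2(\C)=G/\{\pm I\}$ acts on it freely and properly.
The complex manifold $X^s/G$ is the moduli space $\cM$, and $\RH$ is induced
by the map $X\to U$ which forgets the lines.
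\end{Proposition}

\begin{proof}
\emph{Openness.} As $w_i\geq0$, the pairs $(x,W)$ with $W$ invariant and
$w_x(W)\geq0$ form a Zariski closed subset of $X\times\BP(\C^2)$. Its
projection $X\setminus X^s$ is therefore closed.

\emph{The action is proper.} Suppose $x_\nu$ and $g_\nu x_\nu$ both converge
in $X^s$. By \eqref{eq:cocycle},
\[
f_{x_\nu}(g_\nu)+f_{g_\nu x_\nu}(g_\nu^{-1})=\|g_\nu x_\nu\|+\|x_\nu\| .
\]
The right side is bounded. By Lemma \ref{lem:growth}, so is $g_\nu$.

\emph{The action is free.} Let $x\in X^s$. We claim that
\begin{equation}\label{eq:schur}
\Tr A=0,\quad AM_i=M_iA,\quad AK_i\subset K_i\ \ (1\leq i\leq n)
\quad\Longrightarrow\quad A=0 .
\end{equation}
Indeed, the entire function $z\mapsto e^{zA}$ takes values in the stabilizer
of $x$, which is compact, so it is constant. If $g$ fixes $x$, then
\eqref{eq:schur} applies to the traceless part of $g$, and $g=\pm I$.

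\emph{Smoothness.} We show that the product map $\prod_i Y_i\to G$ is a
submersion at $x$. Its differential is
\[
\sum_i\operatorname{Ad}(M_1\cdots M_{i-1})(\dot M_iM_i^{-1}).
\]
Let $A\in\mathfrak{sl}_2$ be orthogonal to the image for the trace form, and
assume inductively that $A$ commutes with $M_1,\dots,M_{i-1}$. Then
$\Tr(A\dot M_iM_i^{-1})=0$ for all tangent vectors to $Y_i$. Conjugating
$(M_i,K_i)$ gives $\dot M_iM_i^{-1}=Z-M_iZM_i^{-1}$ with $Z\in\mathfrak{sl}_2$
arbitrary, so $A$ commutes with $M_i$. If $N$ is nilpotent with kernel $K_i$,
the curve $((I+zN)M_i,K_i)$ gives $\Tr(AN)=0$, that is, $AK_i\subset K_i$.
Hence $A=0$ by \eqref{eq:schur}.

\emph{The quotient.} By (C), $X^s\to X^s/G$ is a principal $PGL_2(\C)$-bundle
over a complex manifold. Every family of connections can be framed locally on
its base, uniquely up to $GL_2(\cO_S)$. So the last assertion follows from
Proposition \ref{prop:framed}.
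\end{proof}

\begin{Remark}\label{rem:algebraic}
Let $\cM'$ be a fine moduli scheme of stable parabolic connections, such as
that of \cite{IIS}. Its universal family gives a holomorphic map
$(\cM')^{\mathrm{an}}\to\cM$ compatible with monodromy. By GAGA this map is
bijective on points with values in any finite-dimensional local $\C$-algebra.
So it is bijective and induces isomorphisms of completed local rings, and
hence it is biholomorphic.
\end{Remark}

\section{Irreducibility of $\cM$ and $\cR$}\label{sec:irreducible}

For $P\in G$ let $Z_P\subset Y_1\times Y_2$ be the locus $M_1M_2=P$.

\begin{Lemma}\label{lem:conic}
\begin{enumerate}
\item $\dim Z_P\leq2$, and $\dim Z_P\leq1$ if $P\neq\pm I$.
\item There is a finite set $\Sigma\subset\C$ such that, for
$\Tr P\notin\Sigma$, $Z_P$ is an irreducible curve on which $M_1$ and $M_2$
never have a common eigenline.
\end{enumerate}
\end{Lemma}

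\begin{proof}
(1) The matrix $M_1$ ranges over
$C_P=\{M\in Q_1\mid\Tr(M^{-1}P)=a_2\}$. The map $Z_P\to C_P$ is bijective
except over at most two points, where $M_1$ or $M_2$ is scalar. The fiber
there is $\BP^1$, unless both are scalar; in that case it is
$\BP^1\times\BP^1$ and $P=\pm I$. Thus $\dim Z_P\leq2$. If $P\neq\pm I$, then
$\Tr(M^{-1}P)=a_1\Tr P-\Tr(MP)$ on $Q_1$, and the right side is a nonconstant
affine function on the three-space $\Tr M=a_1$. So $C_P$ is a plane section of
the irreducible quadric $Q_1$, and $\dim Z_P\leq1$.

(2) Choose $\Sigma$ so as to exclude $\pm1$ and the four products
$\xi_1^{\pm1}\xi_2^{\pm1}$ as eigenvalues of $P$. Then $M_1$ and $M_2$ have no
common eigenline. In particular neither is scalar, so $Z_P\simeq C_P$. In a
basis which diagonalizes $P$, the two trace equations determine the diagonal
entries of $M_1$. The remaining equation $\det M_1=1$ says that the
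off-diagonal entries satisfy $bc=\delta$ for a constant $\delta$. If $\delta$
were $0$, then $M_1$ and $M_2$ could both be diagonal. Hence $\delta\neq0$ and
$C_P\simeq\C^\times$.
\end{proof}

\begin{Proposition}\label{prop:irreducible}
$X$ is irreducible of dimension $2n-3$, and its Zariski open subset $X^\sharp$
is not empty.
\end{Proposition}

\begin{proof}
Since $X$ is a fiber of $\prod_iY_i\to G$, each of its components has
dimension at least $2n-3$. Let $\pi$ be the projection of $X$ to the
irreducible variety $Y'=Y_3\times\dots\times Y_n$ of dimension $2n-4$. Its
fibers are the $Z_P$ with $P=(M_3\cdots M_n)^{-1}$.

The function $\Tr P$ is not constant on $Y'$. To see this, take
\[
M_3=\begin{pmatrix}\xi_3&s\\0&\xi_3^{-1}\end{pmatrix},\qquad
M_4=\begin{pmatrix}\xi_4&0\\1&\xi_4^{-1}\end{pmatrix},
\]
take $M_5,\dots,M_n$ diagonal, and vary $s$. So $H=\{\Tr P\in\Sigma\}\subset Y'$
has dimension at most $2n-5$. The locus $P=\pm I$ has dimension at most
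$2(n-4)+2=2n-6$, by Lemma \ref{lem:conic}(1) applied to $Y_3\times Y_4$. Using
that lemma again for the fibers of $\pi$, we obtain
\[
\dim\pi^{-1}(H)\leq\max\{(2n-5)+1,\ (2n-6)+2\}=2n-4 .
\]
Thus no component of $X$ lies over $H$. Over $Y'\setminus H$ the fibers are
irreducible curves. So $X$ is not empty, and each component has dimension
$2n-3$, dominates $Y'$, and contains the whole of the general fiber. Hence
there is only one component. By Lemma \ref{lem:conic}(2) the general fiber
lies in $X^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have $X^\sharp\subset X^s$, so $X^s$ is a nonempty Zariski open subset of
the irreducible $X$. Hence $\cM=X^s/G$ is a connected manifold of dimension
$2n-6$. The maps $X\to U\to\cR$ are onto, so $U$ and $\cR$ are irreducible.
The description of $Y_i\to Q_i$ gives $X^\sharp\simeq U^\sharp$, so $U^\sharp$
is smooth of dimension $2n-3$. As $U$ is cut out of $G^{n-1}$ by $n$
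equations, it is a generically smooth complete intersection. Therefore $U$ is
reduced, and so is $\cR$.
\end{proof}

\section{Properness of the Riemann-Hilbert correspondence}\label{sec:proper}

\begin{Proposition}\label{prop:proper}
If $\balpha$ is generic, then $\RH:\cM\to\cR$ is proper.
\end{Proposition}

\begin{proof}
Let $x_\nu=(M_{i,\nu},K_{i,\nu})_i$ be a sequence in $X^s$ whose images lie in
a compact subset of $\cR$. We must move the $x_\nu$ in their orbits so that a
subsequence converges in $X^s$. By Lemma \ref{lem:growth}, applied to a
constant sequence, each $f_{x_\nu}$ attains a minimum on $G$. By
\eqref{eq:cocycle} we can move $x_\nu$ so that the minimum is at $I$. Then
\begin{equation}\label{eq:min}
\|x_\nu\|\leq\|gx_\nu\|+h_{x_\nu}(g)\qquad\text{for all }g\in G .
\end{equation}

Suppose that $\|x_\nu\|\to\infty$ along a subsequence. We may assume that
$M_{i,\nu}/\|x_\nu\|\to A_i$ for each $i$. Dividing \eqref{eq:min} by
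$\|x_\nu\|$ and passing to the limit with $g$ fixed gives
\[
1\leq\max_i\|gA_ig^{-1}\|\qquad\text{for all }g\in G .
\]
The traces of $M_{i,\nu}$ and of $M_{i,\nu}M_{j,\nu}$ are bounded, being
values of functions on $\cR$. Hence $\Tr A_i=\Tr A_iA_j=0$ for all $i,j$. So
the $A_i$ span an isotropic subspace of $\mathfrak{sl}_2$, that is, they are
multiples of one nilpotent matrix. They can then be conjugated simultaneously
to be arbitrarily small, a contradiction.

Thus $\|x_\nu\|$ is bounded, and a subsequence converges to some $x\in X$. By
\eqref{eq:min}, $f_x\geq0$ on $G$. Let $W$ be an invariant line for $x$. After
a unitary change of basis, $W=W_0$. The matrices of $x$ are now upper
triangular, so $\|d_sx\|$ is bounded for $s\geq1$, and
\[
0\leq f_x(d_s)=-w_x(W)\log s+O(1)\qquad(s\to\infty).
\]
Hence $w_x(W)\leq0$. So $x$ is semistable, and it is stable because $\balpha$
is generic.
\end{proof}

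\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
By (B), $\cR^\sharp$ is Zariski open with preimage $U^\sharp$, its points are
the orbits in $U^\sharp$, and it is normal because $U^\sharp$ is smooth. Since
$X^\sharp\simeq U^\sharp$, the map
$\cM^\sharp=\RH^{-1}(\cR^\sharp)\to\cR^\sharp$ is bijective. It is proper by
Proposition \ref{prop:proper}, hence a homeomorphism, hence biholomorphic by
(D).

By Proposition \ref{prop:irreducible}, $\cM^\sharp$ and $\cR^\sharp$ are dense
in $\cM$ and $\cR$. The image of the proper map $\RH$ is closed and contains
$\cR^\sharp$. Therefore $\RH$ is surjective and bimeromorphic, and
$\dim\cR=2n-6\geq2$.

The reducible classes in $\cR$ are finite in number, since they are
represented by diagonal matrices with entries $\xi_i^{\pm1}$. Let $\cR'$ be
the set of irreducible classes with some $M_i$ scalar. Its preimage in $X$
misses $X^\sharp$, so has dimension at most $2n-4$. Each fiber over $\cR'$ has
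dimension at least $4$: three for conjugation, and one for the free choice of
$K_i$. Hence $\dim\cR'\leq2n-8$, which proves the bound on the codimension.
Finally, a scalar $M_i$ forces $2\lambda_i\in\Z$, and an invariant line forces
$\sum_i\pm\lambda_i\in\Z$ for some choice of signs.
\end{proof}

\section{Symplectic structures and families of moduli spaces}

\subsection{The canonical $2$-forms}\label{ss:symplectic}

We recall the definitions. Let $\cF^0$ be the sheaf of traceless endomorphisms
of $E$ preserving the $l_i$. Let $\cF^1$ be the sheaf of traceless sections of
$\mathcal{E}nd(E)\otimes\Omega^1(D)$ whose residues kill the $l_i$. They form
a complex $\cF^\bullet$ with differential $[\nabla,\,\cdot\,]$. A \v{C}ech
cocycle $(s_{ab},u_a)$ of this complex describes the deformation over
$\C[\delta]/(\delta^2)$ with gluing maps $1+\delta s_{ab}$ and local
connections $\nabla+\delta u_a$. This identifies $\bH^1(\cF^\bullet)$ with the
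tangent space of $\cM$. The form $\Omega$ is the cup product for the trace
pairing $\cF^\bullet\otimes\cF^\bullet\to\Omega^\bullet_{\BP^1}$.

Let $\V$ be the local system of traceless horizontal endomorphisms, and let
$j:\BP^1\setminus D\to\BP^1$ be the inclusion. Near a nonscalar matrix, $Q_i$
is a single conjugacy class. So the tangent space of $\cR^\sharp$ consists of
the classes in $H^1(\BP^1\setminus D,\V)$ that vanish near each $t_i$, which
is $H^1(\BP^1,j_*\V)$. The form $\Omega_1$ is the cup product for the trace
pairing $j_*\V\otimes j_*\V\to\C$. Both forms are normalized by the same
isomorphism $\bH^2(\Omega^\bullet_{\BP^1})=H^2(\BP^1,\C)\simeq\C$.

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Take a point of $\cM^\sharp$. A section $s$ of $j_*\V$ near $t_i$ commutes
with $M_i$, so it preserves $K_i=\ker(M_i-\xi_i)$. For a large constant $c$,
the automorphism $c+s$ therefore extends over $t_i$ and preserves $l_i$, by
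Lemma \ref{lem:local}(1). So $s$ is a horizontal section of $\cF^0$.

We obtain a morphism of complexes $j_*\V\to\cF^\bullet$ compatible with the
trace pairings. The induced map $\iota:H^1(\BP^1,j_*\V)\to\bH^1(\cF^\bullet)$
satisfies $\iota^*\Omega=\Omega_1$. A cocycle $(s_{ab})$ of $j_*\V$ and its
image $(s_{ab},0)$ both describe regluing by $1+\delta s_{ab}$, so
$d\RH\circ\iota$ is the identity. By Theorem \ref{thm:main}(3), $d\RH$ is
invertible. Hence $\Omega=\RH^*\Omega_1$.
\end{proof}

\subsection{Varying $(\bt,\blambda)$}

Together with Theorem \ref{thm:main}, the next statement says that $\RH$ is a
simultaneous resolution, as in \cite[Theorem 1.5(3)]{IIS}.

\begin{Proposition}\label{prop:family}
Fix the $\mu_i$, and let $\balpha$ be generic for all $(\bt,\blambda)$. Let
$T$ be a sufficiently small ball around any value of $(\bt,\blambda)$. Then
the relative moduli space $\cM_T$ is a complex manifold, $\cM_T\to T$ is a
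submersion, and
\[
\RH:\cM_T\longrightarrow
\{(\bt,\blambda,[\rho])\mid(\bt,\blambda)\in T,\ [\rho]\in\cR_{\ba(\blambda)}\}
\]
is proper.
\end{Proposition}

\begin{proof}
Keep the loops $\gamma_i$ and the data $\epsilon_i,k_i,w_i$ of the center of
$T$, and let $p_i,q_i,\xi_i$ vary with $\blambda$. Condition \eqref{eq:order}
is open. So $\kappa$ and the other quantities inverted in Lemma
\ref{lem:local} are holomorphic units on $T$, and the lemma holds in the
coordinate $z-t_i$. Hence framed families are represented by the space
$X_T\subset T\times(G\times\BP(\C^2))^n$ defined by the equations of $X$.

Stability is still expressed by \eqref{eq:w} with the fixed $w_i$. Indeed,
$\sum_i\lambda_i^{\sigma_i}=-\deg F$ is an integer. For small $T$, such a sum
can take an integer value on $T$ only if it takes the same value at the
center.

The arguments of \S\ref{sec:moduli} and of Proposition \ref{prop:proper} now
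apply to $X_T$ as written. They use that the $w_i$ are fixed and that the
traces $a_i$ stay bounded, but not that the $\xi_i$ are constant. The proof of
smoothness uses only vectors tangent to the fibers over $T$, so it shows that
$X_T^s\to T$ is a submersion.
\end{proof}

\section{List of notation}

\begin{center}
\begin{tabular}{lll}
$\cM$, $\cR$, $\RH$ & moduli spaces and monodromy map & \S\ref{ss:framework}\\
$Q_i$, $U$ & matrices with prescribed traces & \S\ref{ss:framework}\\
$\epsilon_i,p_i,q_i,k_i,\xi_i,w_i$ & ordered local data & \S\ref{sec:data}\\
$Y_i$, $X$, $X^s$ & matrices with eigenlines $K_i$ & \S\ref{sec:data}\\
$w_x(W)$ & weight of a line & \eqref{eq:w}\\
$h_x$, $f_x$ & functions on $G=SL_2(\C)$ & \eqref{eq:f}\\
$\Omega$, $\Omega_1$ & canonical $2$-forms & \S\ref{ss:symplectic}
\end{tabular}
\end{center}

\end{document}
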